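# A direct proof of the Kobayashi–Hitchin correspondence for singular $G$-monopoles on $S^1\times\Sigma$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Charbonneau–Hurtubise and Smith that irreducible $G$-monopoles on $S^1\times\Sigma$ with Dirac singularities correspond to stable meromorphic pairs on $\Sigma$. The group $G$ is any compact connected Lie group, and the metric on $\Sigma$ is arbitrary. The monopole is obtained, already with the correct singularities, from one Leray–Schauder argument. The only PDE theory quoted is linear.

## 1. The theorem

Let $G$ be a compact connected Lie group with maximal torus $T$ and complexification $G^c$. Let $\mathfrak z$ be the centre of its Lie algebra $\mathfrak g$. Let $\Sigma$ be a compact connected Riemann surface with a conformal metric of area form $\omega$, and let $S^1=\mathbb R/\tau\mathbb Z$.

Fix points $p_j=(t_j,z_j)$, with $0<t_j<\tau$ and the $z_j$ distinct, and cocharacters $\mu_j$ of $T$. Give $Y=(S^1\times\Sigma)\setminus\{p_1,\dots,p_N\}$ the product metric.

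Near $p_j$ we drop the index, use coordinates $(t,z)$ centred at $p_j$, and write $\mu(x)=x^k$ with $k\in i\mathfrak t$. We write $r$ for the distance to $p_j$. For a small cylinder $U$ about $p_j$, put $U_\pm=U\setminus\{z=0,\ \pm t\le0\}$.

A **monopole** is a $G$-bundle $P$ on $Y$ with a connection $\nabla$ and a section $\Phi$ of $\operatorname{ad}P$ such that
$$F_\nabla-C\omega=*\nabla\Phi\quad\text{for some constant }C\in\mathfrak z. \tag{1}$$
We require a Dirac singularity at each $p_j$: there are frames $f_\pm$ of $P$ on $U_\pm$, with $f_-=f_+\mu(z/|z|)$, in which
$$\Phi=\frac{ik}{2r}+O(1),\qquad \nabla(r\Phi)=O(1). \tag{2}$$
A solution of (1) is **irreducible** if every parallel section of $\operatorname{ad}P$ commuting with $\Phi$ is central. Equivalently, it does not reduce to the centralizer of a noncentral torus.

A **pair** $(\mathcal P,\rho)$ is a holomorphic $G^c$-bundle on $\Sigma$ with a holomorphic automorphism $\rho$ over $\Sigma\setminus\{z_1,\dots,z_N\}$. Near $z_j$ we require $\rho=g_1(z)\mu_j(z)g_2(z)$, with $g_1,g_2$ holomorphic maps to $G^c$.

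Let $Q\subset G^c$ be a maximal parabolic subgroup, and let $\chi$ be the determinant of its action on the Lie algebra of its unipotent radical. A $\rho$-invariant holomorphic reduction $\mathcal P_Q$ gives a line bundle $\mathcal L=\mathcal P_Q(\chi)$. On it, $\rho$ acts by a meromorphic function, of order $m_j$ at $z_j$, say. Put
$$\deg_{\vec t}\mathcal L=\tau\deg\mathcal L+\sum_j(\tau-t_j)m_j .$$
The pair is **$\vec t$-stable**, or simply stable, if $\deg_{\vec t}\mathcal L<0$ for all such reductions.

To a monopole we assign the restriction $\mathcal P$ of its complexification to $\{0\}\times\Sigma$, together with the monodromy $\rho$ of $\nabla_t-i\Phi$ around $S^1$.

**Theorem** ([CH] for $U(n)$; [Sm, Theorems 1.1 and 5.1]). *This assignment is a bijection from isomorphism classes of irreducible monopoles to isomorphism classes of $\vec t$-stable pairs. It preserves the topological type $k_0$ of the bundle on $\{0\}\times\Sigma$.*

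### Previous proofs

Charbonneau–Hurtubise [CH] and Smith [Sm] use three substantial analytic results.

- The local form of $\rho$ comes from the Kronheimer–Pauly regularity theory for the lift of a monopole by the Hopf map [Kr, Pa].
- Existence comes from Simpson's heat-flow theorem [Si] on the noncompact surface $S^1\times Y$. That theorem uses the Uhlenbeck–Yau regularity theorem for weak subbundles [UY]; see also [Po].
- The singularities of the solution are identified by solving a second nonlinear problem, a Dirichlet problem on a four-ball as in [D2].

The shortest treatment I know is Mochizuki's [Mo], for unitary groups and flat three-tori. It quotes Simpson's theorem and the criterion of Mochizuki–Yoshino [MY], which rests on [D2]. Yoshino [Y] extends unitary existence to other three-manifolds, again using a Dirichlet problem.

### What is new

The contribution is a proof that needs none of these results and treats all $G$ at once.

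1. The local form of $\rho$ follows from an ordinary differential inequality (§3).
2. The singularities are built into the Banach space in which the equation is solved (§5). There is no heat flow, exhaustion, boundary value problem or nonlinear removal of singularities.
3. Only two a priori bounds are needed (§6). The $C^0$ bound uses a weak subbundle that depends on one complex variable, so Wente's inequality makes it regular. The $C^1$ bound follows from an elementary Liouville theorem. Both auxiliary facts are proved here.

We quote linear elliptic theory [GT, Chapters 6, 8, 9], the Leray–Schauder degree [De, §8], and basic representation theory. We also quote the Cartan decomposition [AHH, §4]: every meromorphic germ in $G^c$ equals $g_1(z)\nu(z)g_2(z)$ for a cocharacter $\nu$ and holomorphic germs $g_1,g_2$ in $G^c$. For $GL_n$ this is the elementary divisor theorem.

Several ideas are borrowed. The Hopf frame is that of [Kr, CH, MY], and the use of polynomial growth comes from [MY]. The $C^0$ argument combines the perturbation of [UY] with the rescaling of [Si, §5], as in [NZ]; see [Mu] for principal bundles. Blow-up is used for gradient bounds in [D1], and a related interior estimate is in [BS]. Our use of Wente's inequality follows Hélein [H]. Degree theory is applied to related equations in [Pi, CZ].

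## 2. The equation for a metric

Embed $G$ in a unitary group and put $\langle a,b\rangle=\operatorname{tr}(ab^*)$. A star denotes the adjoint for the bundle metric in use, and a dagger denotes the conjugate transpose. From now on $C$ denotes varying positive constants, and $a\asymp b$ means $b/C\le a\le Cb$.

Write the metric of $\Sigma$ as $\lambda|dz|^2$, so that $\Delta=\partial_t^2+4\lambda^{-1}\partial_z\partial_{\bar z}$. At $p_j$ choose $z$ with $\lambda=1+O(|z|^2)$ and put $R=(t^2+|z|^2)^{1/2}$. Then $r/R=1+O(R)$ and $d(r/R)=O(1)$, so we may replace $r$ by $R$ in (2). Extend $R$ to a smooth positive function on $Y$.

**Holomorphic bundles.** Call a function on an open subset of $Y$ *holomorphic* if $\partial_t$ and $\partial_{\bar z}$ kill it. A holomorphic $G^c$-bundle $E$ on $Y$ has *type $\mu$* if near each $p_j$ it has holomorphic frames $e_\pm$ on $U_\pm$ with $e_-=e_+\mu(z)$.

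Bundles of type $\mu$ are equivalent to pairs. To see this, cut $Y$ along $t=0$ and put $\mathcal P=E|_{t=0}$. Transport from $t=0$ identifies $E$ with the pullback of $\mathcal P$ away from the segments $[t_j,\tau]\times\{z_j\}$. Transport from $t=\tau$ does so away from the segments $[0,t_j]\times\{z_j\}$. The two identifications differ by $\rho$. Conversely, any pair defines $E$ by this gluing.

Likewise, for a representation $V$, holomorphic line subbundles of $E(V)$ correspond to $\rho$-invariant holomorphic line subbundles of $\mathcal P(V)$. We use the same letter for both.

**Metrics.** A *metric* on $E$ is a reduction to $G$. In a frame it is given by its Gram matrix $H\in\exp(i\mathfrak g)$. In a holomorphic frame put
$$A=H^{-1}\partial_tH,\quad B=H^{-1}\partial_zH,\qquad \nabla=d+\tfrac12A\,dt+B\,dz,\quad \Phi=-\tfrac i2A .$$
These are the unique $G$-connection and Higgs field with $\nabla_t-i\Phi=\partial_t$ and $\nabla_{\bar z}=\partial_{\bar z}$.

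The two components of (1) involving $dt$ say that $\nabla_t-i\Phi$ and $\nabla_{\bar z}$ commute. This means that they define a holomorphic structure: holomorphic frames are obtained by transporting them from a slice. If $F_\Sigma\omega$ is the surface component of $F_\nabla$, the remaining component of (1) says that
$$\Lambda(H):=-\partial_tA-4\lambda^{-1}\partial_{\bar z}B=2i(F_\Sigma-\nabla_t\Phi) \tag{3}$$
is a constant in $i\mathfrak z$. For any metric, $\Lambda(H)$ is an $H$-Hermitian section of $\operatorname{ad}E$.

Given a metric $K$, with its matrices $A,B$, define on associated bundles $D'_t=\partial_t+A$, $D'_z=\partial_z+B$, and
$$D=(\partial_t,\ 2\lambda^{-1/2}\partial_{\bar z}),\qquad D'=(D'_t,\ 2\lambda^{-1/2}D'_z).$$
Quadratic expressions are summed over the two components. For a Hermitian endomorphism $s$ we have $D's=(Ds)^*$.

Every other metric is $Ke^s$ for a unique $K$-Hermitian section $s$ of $\operatorname{ad}E$. Put $\Psi(x)=\int_0^1e^{-\theta x}d\theta>0$. Since $e^{-s}D'e^s=\Psi(\operatorname{ad}s)D's$,
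$$\Lambda(Ke^s)-\Lambda(K)=-\partial_t\big(\Psi(\operatorname{ad}s)D'_ts\big)-4\lambda^{-1}\partial_{\bar z}\big(\Psi(\operatorname{ad}s)D'_zs\big). \tag{4}$$
Pair this with a constant $\zeta\in i\mathfrak z$, or with $s$. Both commute with $s$, so the Leibniz rule gives
$$\langle\Lambda(Ke^s)-\Lambda(K),\zeta\rangle=-\Delta\langle s,\zeta\rangle, \tag{5}$$
$$\langle\Lambda(Ke^s)-\Lambda(K),s\rangle=-\tfrac12\Delta|s|^2+\langle\Psi(-\operatorname{ad}s)Ds,Ds\rangle. \tag{6}$$

**Tame metrics.** A metric on a bundle of type $\mu$ is *tame* if its matrices $H_\pm$ in the frames $e_\pm$, and their inverses, are $O(R^{-C})$ on $\{\pm t\ge0\}$. If $K$ and $Ke^s$ are tame, then $s=O(|\log R|)$ near $p_j$.

A *model metric* is one with $H_\pm=(R\pm t)^{\mp k}$ near each $p_j$. These formulas are compatible because $R^2-t^2=|z|^2$. Model metrics exist because $G^c/G$ is contractible, and they are tame.

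Let $\eta_\varepsilon$ be cutoffs increasing to $1$ as $\varepsilon\to0$, equal to $0$ for $R\le\varepsilon$ and to $1$ for $R\ge2\varepsilon$, with $|d\eta_\varepsilon|^2+|\Delta\eta_\varepsilon|\le C\varepsilon^{-2}$. We write $\int f$ for $\lim_{\varepsilon\to0}\int_Y\eta_\varepsilon f$. This is the usual integral if $f$ is integrable or nonnegative. The support of $\Delta\eta_\varepsilon$ has volume $O(\varepsilon^3)$, so integration by parts gives
$$\int\Delta f=0\qquad\text{if }f\in C^2(Y)\text{ and }f=o(1/R). \tag{7}$$

## 3. The map is well defined and injective

**Proposition 1.** *The holomorphic bundle of a monopole has type $\mu$, and its metric is tame.*

*Proof.* Choose holomorphic frames on small discs in $t=\pm\delta$ and transport them to frames $e_\pm$ on $U_\pm$. Then $e_-=e_+S(z)$, with $S$ holomorphic for $z\neq0$. Put $\psi=-2iR\Phi$. By (2), $\psi=k+O(R)$ and $\nabla\psi=O(1)$.

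Let $V$ be a unitary representation of $G$, and let $m$ be the least eigenvalue of $k$ on $V$. We claim that the operator norm of $S$ on $V$ satisfies
$$\|S(z)\|_V\asymp|z|^m. \tag{8}$$
The claim does not depend on $\delta$, so we may take $\delta$ small.

Let $\Pi$ be the spectral projector of $\psi$ for the eigenvalues near $m$. Its expression as a contour integral of the resolvent gives $\nabla\Pi=O(1)$. Also $(\psi-m)/R\ge-C$ and $\Pi(\psi-m)/R=O(1)$.

Along a segment with $z\ne0$ fixed, a holomorphic section $v$ satisfies $\nabla_tv=-\psi v/(2R)$. Hence $y=v\exp\int_{-\delta}^t\frac{m\,dt}{2R}$ satisfies $\nabla_ty=-(\psi-m)y/(2R)$. For $|t|\le\delta$ it follows that
$$|y(t)|\le e^{2C\delta}|y(-\delta)|,\qquad |\nabla_t(\Pi y)|\le C|y|.$$
If $y(-\delta)$ is a unit vector in the image of $\Pi$, these give $|y(\delta)|\ge1-2C\delta e^{2C\delta}\ge\frac12$. So the map $y(-\delta)\mapsto y(\delta)$ has norm $\asymp1$. Since $\int_{-\delta}^\delta\frac{dt}{2R}=-\log|z|+O(1)$, this proves (8).

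In particular $S$ and $S^{-1}$ are meromorphic, so $S=g_1\nu(z)g_2$ by the Cartan decomposition. By (8), $\nu$ and $\mu$ have the same least weight in every $V$. Conjugate both into the antidominant chamber and let $V$ run over the irreducible representations. They then pair equally with every dominant weight, so they are equal. After changing frames, $S=\mu(z)$.

Finally, $|\partial_t\log|v||\le C/R$. Integrating from $\pm\delta$ to a point of $\{\pm t\ge0\}$ proves tameness. ∎

**Proposition 2.** *Monopoles with isomorphic pairs are isomorphic.*

*Proof.* They are given by tame metrics $K$ and $Ke^s$ on the same bundle $E$. By (5) and (7), the central constants $\Lambda(K)$ and $\Lambda(Ke^s)$ agree. By (6) and (7), $\int\langle\Psi(-\operatorname{ad}s)Ds,Ds\rangle=0$. Thus $Ds=0$, and $e^{s/2}$ is a holomorphic isometry from $(E,Ke^s)$ to $(E,K)$. ∎

## 4. Stability

In this section $E$ has type $\mu$ and carries a tame metric $K$.

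**Lemma 3.** *A holomorphic line subbundle $\mathcal L\subset E(V)$ with orthogonal projector $\Pi$ satisfies*
$$4\pi\deg_{\vec t}\mathcal L=\int\big(\operatorname{tr}_V(\Pi\Lambda(K))-|D\Pi|^2\big).$$

*Proof.* Let $h$ be the induced metric on $\mathcal L$. The integrand is $\Lambda(h)$. This is the Gauss–Codazzi formula, obtained by computing $-\Delta\log|l|^2$ for a holomorphic generator $l$.

In the frames $e_\pm$, the bundle $\mathcal L$ is generated by nowhere vanishing holomorphic vector functions of $z$. Thus it has type $(m_j)$, and $h$ is tame. By (5) and (7) for $U(1)$, we may replace $h$ by a model metric when computing $\int\Lambda(h)$.

Both terms of (3) are then $O(R^{-2})$, so Fubini's theorem applies. The first integrates to zero on almost every circle. The second integrates over $\{t\}\times\Sigma$ to $4\pi\deg(\mathcal L|_{\{t\}\times\Sigma})$. This degree jumps by $m_j$ at $t_j$, and integration in $t$ gives the result. ∎

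**Lemma 4.** *Let $\Pi\in W^{1,2}_{\rm loc}$ be a rank-one orthogonal projector of $E(V)$ with $(1-\Pi)D\Pi=0$. Its image agrees almost everywhere with a holomorphic line subbundle.*

*Proof.* Work in a holomorphic frame. The projector $\Pi_1=\Pi\Pi^\dagger/\operatorname{tr}(\Pi\Pi^\dagger)$ has the same image as $\Pi$. Differentiating $\Pi_1=\Pi\Pi_1$ shows that it satisfies the same equation. So assume $\Pi^\dagger=\Pi$.

From $\Pi^2=\Pi$ and $D\Pi=\Pi D\Pi$ we get $(D\Pi)\Pi=0$. Taking the adjoint of $\Pi_t=\Pi\Pi_t$ gives $\Pi_t=\Pi_t\Pi=0$. So $\Pi$ depends only on $z=x+iy$. We also have $\Pi_{\bar z}=[\Pi,\Pi_{\bar z}]$. Together with its adjoint, this says $\Pi_x=i[\Pi,\Pi_y]$ and $\Pi_y=-i[\Pi,\Pi_x]$. Therefore
$$\Pi_{xx}+\Pi_{yy}=2i[\Pi_x,\Pi_y].$$
The entries on the right are sums of Jacobians of $W^{1,2}$ functions.

We recall Wente's argument [W, BC]. For $a,b\in C_c^\infty(\mathbb R^2)$, use polar coordinates $(\varrho,\theta)$ about any point. Stokes' theorem and Wirtinger's inequality on circles give
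$$\Big|\int_{\mathbb R^2}\log\varrho\;da\wedge db\Big|=\Big|\int_0^\infty\frac{d\varrho}{\varrho}\oint a\,b_\theta\,d\theta\Big|\le\|da\|_2\|db\|_2 .$$
By density, a Jacobian of compactly supported $W^{1,2}$ functions has a continuous logarithmic potential. Locally $\Pi$ differs from a sum of such potentials by a harmonic function, so $\Pi$ is continuous.

Its image is therefore locally spanned by a $W^{1,2}$ vector $v(z)$ with one coordinate equal to $1$. Then $v_{\bar z}$ is a multiple of $v$ with that coordinate zero. So $v_{\bar z}=0$, and $v$ is holomorphic by Weyl's lemma. ∎

For a simple root $\alpha$, let $Q_\alpha$ be the standard maximal parabolic and $\chi_\alpha$ its character from §1. We identify $\chi_\alpha$ with an element of $i\mathfrak t$. It is orthogonal to $i\mathfrak z$ and is a positive multiple of the fundamental weight of $\alpha$.

Let $V_\alpha$ be the irreducible representation of highest weight $\chi_\alpha$. The orbit of its highest weight line, under either $G$ or $G^c$, is $G^c/Q_\alpha\subset\mathbb P(V_\alpha)$. Hence $\rho$-invariant reductions to $Q_\alpha$ are the same as holomorphic line subbundles $\mathcal L\subset E(V_\alpha)$ with fibres in this orbit. This $\mathcal L$ is the line bundle in the definition of stability.

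**Lemma 5.** *Let $u\ne0$ be a bounded Hermitian $W^{1,2}_{\rm loc}$ section of $\operatorname{ad}E$, pointwise orthogonal to $i\mathfrak z$. Suppose $Du=[u,\beta]$, where both components of $\beta$ lie in the sum of the positive eigenspaces of $\operatorname{ad}u$. If the pair is stable, then*
$$\int\big(\langle\Lambda(K),u\rangle-\langle Du,\beta\rangle\big)<0 .$$

*Proof.* For each real invariant polynomial $\varphi$ on $i\mathfrak g$ we have $D\varphi(u)=d\varphi_u([u,\beta])=0$. Being real, $\varphi(u)$ is constant. Invariant polynomials separate $G$-orbits, so $u$ is almost everywhere conjugate to one dominant element $u_0=\sum c_\alpha\chi_\alpha$. Here the sum runs over a nonempty set of simple roots and each $c_\alpha>0$.

For these $\alpha$, the top eigenspace of $u_0$ on $V_\alpha$ is the highest weight line. Indeed, every other weight is $\chi_\alpha-\alpha$ minus a possibly empty sum of positive roots, and $\alpha(u_0)>0$.

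The projector $\Pi_\alpha$ onto the top eigenspace of $u$ on $E(V_\alpha)$ is a fixed polynomial in $u$. Thus $D\Pi_\alpha=[\Pi_\alpha,\beta]$. Positive root vectors kill the highest weight line, so $\beta\Pi_\alpha=0$ and $D\Pi_\alpha=\Pi_\alpha\beta$. By Lemma 4, $\Pi_\alpha$ defines a reduction $\mathcal L_\alpha$.

Since $\mathcal L_\alpha$ is pointwise a weight line of weight $\chi_\alpha$,
$$\sum c_\alpha\operatorname{tr}_{V_\alpha}(\Pi_\alpha\xi)=\langle\xi,u\rangle\qquad\text{for all }\xi\in\operatorname{ad}E .$$
Apply this to $\xi=\Lambda(K)-[\beta,\beta^*]$. We have $\operatorname{tr}_{V_\alpha}(\Pi_\alpha[\beta,\beta^*])=|D\Pi_\alpha|^2$ and $\langle[\beta,\beta^*],u\rangle=\langle Du,\beta\rangle$. By Lemma 3, the integral in the statement equals $4\pi\sum c_\alpha\deg_{\vec t}\mathcal L_\alpha<0$. ∎

**Proposition 6.** *Suppose $\Lambda(K)$ is a central constant. The resulting solution of (1) is irreducible if and only if the pair is stable.*

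*Proof.* The centre $\mathfrak z$ acts as zero on $V_\alpha$. So every reduction satisfies $4\pi\deg_{\vec t}\mathcal L=-\int|D\Pi|^2\le0$. If equality holds, then $D\Pi=D'\Pi=0$, so $\Pi$ is parallel and commutes with $\Phi$. The same holds for the section $u$ defined by $\langle\xi,u\rangle=\operatorname{tr}_{V_\alpha}(\Pi\xi)$. It is conjugate to $\chi_\alpha$ and so is not central. Thus irreducibility implies stability.

Conversely, a reducible solution has a Hermitian section $u\ne0$, orthogonal to $i\mathfrak z$, with $Du=0$. Lemma 5 with $\beta=0$ shows that the pair is not stable. ∎

## 5. Charts containing the singular points

Fix a bundle $E$ of type $\mu$ and a model metric $K$. We cover the compact manifold $S^1\times\Sigma$ by finitely many *charts*. Each consists of an open subset of $\mathbb C^2$ mapping to $S^1\times\Sigma$, together with a frame of the pullback of $E$. We choose them so that slightly smaller charts still cover. Write $\partial_j=\partial/\partial w_j$.

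Away from the singular points, take a holomorphic frame and put $t=w_1+\bar w_1$, $z=w_2$.

At a singular point, take a small ball about $0$ with the Hopf map
$$t=\tfrac12(|w_1|^2-|w_2|^2),\qquad z=w_1w_2,\qquad R=\tfrac12|w|^2 .$$
The sets $U_+$ and $U_-$ pull back to $\{w_1\ne0\}$ and $\{w_2\ne0\}$. On the punctured ball use the frame
$$e=e_+\mu(w_1)=e_-\mu(w_2)^{-1}.$$
In this frame $K=1$. The frame is *equivariant*: the fibre action $(w_1,w_2)\mapsto(e^{i\theta}w_1,e^{-i\theta}w_2)$ multiplies it by $\mu(e^{i\theta})$. Regularity "in the charts" always includes regularity at $w=0$.

**Lemma 7.** *The section $\Lambda(K)$ is bounded. In every chart,*
$$R\,\Lambda(H)=-\sum a^{jl}\partial_{\bar l}(H^{-1}\partial_jH)+\sum b^jH^{-1}\partial_jH+b^0, \tag{9}$$
*with Lipschitz coefficients independent of $H$. The $a^{jl}$ and $b^j$ are scalar, and $(a^{jl})$ is Hermitian positive definite. For $K$-Hermitian $s$,*
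$$|s|^2+R|Ds|^2\asymp|s|^2+|ds|^2, \tag{10}$$
*where $ds$ is the derivative in the chart. Lebesgue measure pushes forward to a measure locally comparable to $d\mathrm{vol}/R$.*

*Proof.* Only the Hopf charts need checking. The vectors $(\partial_jt)=\frac12(\bar w_1,-\bar w_2)$ and $(\partial_jz)=(w_2,w_1)$ are orthogonal, with squared lengths $R/2$ and $2R$. Also $\sum\partial_{\bar j}\partial_jt=0$. The chain rule gives
$$\sum\partial_{\bar j}(H^{-1}\partial_jH)=\tfrac R2(\partial_tA+4\partial_{\bar z}B),\qquad \sum|\partial_{\bar j}s|^2=\tfrac R2\big(|\partial_ts|^2+4|\partial_{\bar z}s|^2\big) \tag{11}$$
in the frames $e_\pm$, for any endomorphism $s$. The left sides are covariant under changes of frame holomorphic in $w$, so they may be computed in $e$. This proves (10). The pushforward of Lebesgue measure is $\pi R^{-1}dt\,dx\,dy$.

Let $X=w_1\partial_1-w_2\partial_2$. Then $Xt=R$ and $Xz=X\bar z=0$. In the frame $e$, the operator $\partial_t$ therefore becomes $R^{-1}\bar X$, and
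$$A=R^{-1}(H^{-1}XH-k). \tag{12}$$
Since $-\lambda\Lambda(H)=(\partial_tA+4\partial_{\bar z}B)+(\lambda-1)\partial_tA$, we obtain
$$-\lambda R\,\Lambda(H)=2\sum\partial_{\bar j}(H^{-1}\partial_jH)+(\lambda-1)\,\bar X\big(R^{-1}(H^{-1}XH-k)\big).$$
The smooth function $\lambda-1$ vanishes to order four at $w=0$. In the last term it multiplies coefficients that are smooth off $0$ and homogeneous of degrees $0$, $-1$ and $-2$. The products are Lipschitz and $O(|w|^2)$. This proves (9) on a small ball. Taking $H=1$ gives $R\Lambda(K)=O(R)$. ∎

**Lemma 8.** *A metric $H$ that is smooth on $Y$, and $C^2$ and positive definite in the charts, satisfies the Dirac conditions (2).*

*Proof.* By (12), $\psi=-2iR\Phi$ equals $k-H^{-1}XH$ in the frame $e$. The coefficients of $X$ are holomorphic and $O(|w|)$. Hence $\psi\to k$ as $w\to0$, and $\partial_{\bar j}\psi=O(|w|)$. By (11), $D\psi$ is bounded. Since $\psi$ is $H$-Hermitian, $D'\psi$ and $\nabla\psi$, formed with $H$, are bounded too. Integrating along rays shows that the eigenvalues of $\psi$ are those of $k$ up to $O(R)$.

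Pass to the equivariant orthonormal frame $eH^{-1/2}$. Equivariance makes $H(0)$ commute with $k$, so still $\psi\to k$. Let $\mathfrak l$ be the centralizer of $k$ in $\mathfrak g$. The map
$$\mathfrak l^\perp\times i\mathfrak l\to i\mathfrak g,\qquad(\xi,\kappa)\mapsto\operatorname{Ad}(\exp\xi)(k+\kappa)$$
is a $T$-equivariant local diffeomorphism at $0$. So in an equivariant orthonormal frame $f=eH^{-1/2}\exp\xi$ we have $\psi=k+\kappa$, with $[k,\kappa]=0$ and $\kappa\to0$. Since $k$ and $\kappa$ are simultaneously diagonalizable, the eigenvalue estimate gives $\kappa=O(R)$.

The frames $f_+=f\mu(w_1/|w_1|)^{-1}$ and $f_-=f\mu(w_2/|w_2|)$ descend to $U_\pm$ and have the required properties. ∎

## 6. Existence

Assume that the pair of $E$ is stable. Choose $c\in i\mathfrak z$ so that $\Lambda_0=\Lambda(K)-c$ satisfies $\int\langle\Lambda_0,\zeta\rangle=0$ for all $\zeta\in i\mathfrak z$.

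Let $\mathcal X$ be the space of $K$-Hermitian sections of $\operatorname{ad}E$ that are $C^1$ in the charts. By (10) it is a Banach space with the norm $\|s\|=\sup(|s|+R^{1/2}|Ds|)$. Define
$$\mathcal M(s)=R\,\Psi(\operatorname{ad}s)^{-1}\big(\Lambda(Ke^s)-c\big).$$
This section is $K$-Hermitian. Indeed, $e^{s/2}\Lambda(Ke^s)e^{-s/2}$ is $K$-Hermitian, and $\Psi(x)^{-1}$ is $e^{x/2}$ times an even real function.

We seek a zero of $\mathcal M$ through the equations
$$\mathcal M(s)=(1-\sigma)(R\Lambda_0-s),\qquad0\le\sigma\le1. \tag{13}$$
A *solution* will mean one that is $C^2$ in the charts and smooth on $Y$. Pairing (13) with $s$ and using (6) gives
$$\tfrac12\Delta|s|^2=\langle\Psi(-\operatorname{ad}s)Ds,Ds\rangle+\sigma\langle\Lambda_0,s\rangle+(1-\sigma)|s|^2/R. \tag{14}$$
By (7), the only solution for $\sigma=0$ is $s=0$. Pairing (13) with $\zeta\in i\mathfrak z$ and using (5) and (7) gives
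$$\int\langle s,\zeta\rangle/R=0\qquad\text{when }\sigma<1. \tag{15}$$

### Step 1. Solutions with $\sigma<1$ are uniformly bounded

Suppose that solutions $s_n$, with parameters $\sigma_n\in(0,1)$, have $\ell_n=\sup|s_n|\to\infty$. Put $u_n=-s_n/\ell_n$ and $\Psi_\ell(x)=\int_0^\ell e^{-\theta x}d\theta$. Integrating (14) gives
$$0\le\int\langle\Psi_{\ell_n}(\operatorname{ad}u_n)Du_n,Du_n\rangle\le\sigma_n\int\langle\Lambda_0,u_n\rangle\le\int\langle\Lambda_0,u_n\rangle. \tag{16}$$
The function $\Psi_\ell$ is positive and increases with $\ell$, and $|u_n|\le1$. So $Du_n$ and its adjoint $D'u_n$ are bounded in $L^2$. By Rellich's theorem, along a subsequence, $u_n\to u\in W^{1,2}_{\rm loc}$ almost everywhere and $Du_n\rightharpoonup Du$ in $L^2$.

To see that $u\neq0$, note that $\Delta|u_n|^2\ge-C/\ell_n$ by (14). Apply Green's formula on $S^1\times\Sigma$, with Green's function normalized to be nonnegative, to $\eta_\varepsilon|u_n|^2$ at a point of $Y$. For fixed $n$, the terms involving derivatives of $\eta_\varepsilon$ contribute $O(\varepsilon)$. Thus
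$$1=\sup|u_n|^2\le\frac1{\operatorname{Vol}Y}\int|u_n|^2+\frac C{\ell_n},$$
and $u\ne0$ by dominated convergence.

For fixed $\ell$, the sections $\Psi_\ell(\operatorname{ad}u_n)^{1/2}Du_n$ converge weakly in $L^2$ to $\Psi_\ell(\operatorname{ad}u)^{1/2}Du$. Hence (16) gives
$$\int\langle\Psi_\ell(\operatorname{ad}u)Du,Du\rangle\le\int\langle\Lambda_0,u\rangle .$$
As $\ell\to\infty$, $\Psi_\ell(x)$ increases to $1/x$ for $x>0$ and to $\infty$ for $x\le0$. By monotone convergence, $Du$ lies almost everywhere in the sum of the positive eigenspaces of $\operatorname{ad}u$. Writing $Du=[u,\beta]$ with $\beta$ in that sum, we also get
$$\int\langle Du,\beta\rangle\le\int\langle\Lambda_0,u\rangle .$$
Since $Du$ is a commutator, the central part of $u$ is constant. By (15) it is zero. So $\langle\Lambda_0,u\rangle=\langle\Lambda(K),u\rangle$, and the last inequality contradicts Lemma 5.

### Step 2. Solutions with $\sigma<1$ are bounded in $\mathcal X$

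**Lemma 9.** *Let $H\in W^{2,q}_{\rm loc}(\mathbb C^2)$, $q>4$, take values in positive Hermitian matrices, with $H$ and $H^{-1}$ bounded. If $\sum\partial_{\bar j}(H^{-1}\partial_jH)=0$, then $H$ is constant.*

*Proof.* With $\theta_j=H^{-1}\partial_jH$, the equation gives
$$\sum\partial_{\bar j}\partial_jH=\sum\theta_j^\dagger H\theta_j\ge0,\qquad\sum\partial_{\bar j}\partial_jH^{-1}=\sum\theta_jH^{-1}\theta_j^\dagger\ge0 .$$
The averages of a bounded subharmonic function over large balls tend to its supremum. This follows from the mean value inequality, since moving the centre changes the average by $o(1)$.

Apply this to $v^\dagger Hv$ for every constant vector $v$. The averages of $H$ tend to a matrix $H_\infty$ with $H\le H_\infty$ everywhere. The averages of $|H_\infty-H|\le\operatorname{tr}(H_\infty-H)$ tend to zero, so those of $H^{-1}$ tend to $H_\infty^{-1}$. The same reasoning applied to $H^{-1}$ now gives $H^{-1}\le H_\infty^{-1}$. Thus $H=H_\infty$. ∎

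Suppose that solutions $s_n$ have $d_n=\sup R^{1/2}|Ds_n|\to\infty$. Choose points where $R^{1/2}|Ds_n|\ge d_n/2$. Along a subsequence they lift to points $x_n$ converging in the interior of one chart. In that chart put $H_n(w)=(Ke^{s_n})(x_n+w/d_n)$.

By Step 1 and (10), the functions $H_n$, $H_n^{-1}$ and $dH_n$ are uniformly bounded on balls exhausting $\mathbb C^2$, while $|dH_n(0)|$ is bounded away from zero. By (13), $R\Lambda(Ke^{s_n})$ is uniformly bounded. Hence (9) gives
$$\sum a^{jl}(x_n+w/d_n)\,\partial_{\bar l}(H_n^{-1}\partial_jH_n)=O(1/d_n).$$
In particular $\sum a^{jl}\partial_{\bar l}\partial_jH_n$ is bounded. By the interior $W^{2,q}$ estimate, a subsequence converges in $C^1_{\rm loc}$ and weakly in $W^{2,q}_{\rm loc}$. The limit is nonconstant. After a complex linear change of coordinates it satisfies the hypotheses of Lemma 9, a contradiction.

### Step 3. The fixed point

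By (9) and the choice of the factor $\Psi(\operatorname{ad}s)^{-1}$, in every chart
$$\mathcal M(s)=-\sum a^{jl}\partial_j\partial_{\bar l}s+\text{terms in }(w,s,ds).$$
The principal part is a real scalar elliptic operator. The other terms are smooth functions of $(w,s,ds)$ multiplied by Lipschitz functions of $w$. Write
$$\mathcal M(s)=R\Lambda_0+Ls+\mathcal N(s),$$
where $L$ is the linearization at $0$. Then $\mathcal N$ contains no second derivatives. It defines a continuous map $\mathcal X\to L^\infty$ that is bounded on bounded sets and is $O(\|s\|^2)$ at $0$.

We next solve $(L+1)s=g$ for a bounded Hermitian section $g$. By (4),
$$R^{-1}Ls=-\partial_tD'_ts-4\lambda^{-1}\partial_{\bar z}D'_zs+\tfrac12[s,\Lambda_0].$$
The last term is skew-Hermitian. So for Hermitian $\varphi$ with compact support in $Y$,
$$\int\langle(L+1)s,\varphi\rangle/R=\operatorname{Re}\int\big(\langle Ds,D\varphi\rangle+\langle s,\varphi\rangle/R\big).$$
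Complete the smooth compactly supported Hermitian sections in the inner product on the right. By Lemma 7, its norm is equivalent to the $W^{1,2}$ norm in the charts. The Riesz representation theorem gives a weak solution $s=Jg$ on $Y$, linear in $g$, with $\|s\|_{W^{1,2}}\le C\|g\|_\infty$.

The equation also holds across the origin of each Hopf chart. Indeed, $(L+1)s-g$ lies in $W^{-1,2}$ and is supported at a point, and a point of $\mathbb R^4$ has capacity zero.

Now apply interior regularity to each matrix entry. It gives first $s\in W^{2,2}\subset W^{1,4}$, then $s\in W^{2,4}$, and then $\|s\|_{W^{2,q}}\le C_q\|g\|_\infty$ for every finite $q$. Thus $J:L^\infty\to\mathcal X$ is compact.

Consider the compact homotopy
$$\mathcal T_\sigma(s)=J\big(\sigma s-\sigma R\Lambda_0-\mathcal N(s)\big),\qquad0\le\sigma\le1 .$$
A fixed point satisfies (13) and lies in $W^{2,q}\subset C^{1,\gamma}$ in the charts. By Schauder theory it is $C^{2,\gamma}$ in the charts and smooth on $Y$. So it is a solution in our sense.

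Suppose $\mathcal T_1$ has no fixed point. By Steps 1 and 2, all fixed points of all $\mathcal T_\sigma$ lie in one open ball of $\mathcal X$. The Leray–Schauder degree of $1-\mathcal T_\sigma$ on this ball is independent of $\sigma$, and it is $0$ at $\sigma=1$. But $0$ is the only fixed point of $\mathcal T_0$, and $\mathcal T_0(s)=O(\|s\|^2)$. Excision to a small ball and the linear homotopy to the identity give degree $1$ at $\sigma=0$. This is a contradiction.

Hence (13) has a solution $s$ with $\sigma=1$, and $\Lambda(Ke^s)=c$. By Lemma 8, the metric $Ke^s$ defines a monopole, whose holomorphic bundle is $E$.

## 7. Proof of the theorem

By Proposition 1 and §2, every monopole gives a pair of the prescribed type. By Proposition 6, the pair is stable exactly when the monopole is irreducible. The map is injective by Proposition 2. By §6, every stable pair comes from a monopole, which is then irreducible. Finally, $\mathcal P$ is the complexification of $P|_{\{0\}\times\Sigma}$, so the two have the same topological type $k_0$. ∎
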